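\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\title{Robust Positivity for Linear Recurrence Sequences\\[1mm]
\large A short proof by tangent planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robust Positivity asks whether a linear recurrence produces only non-negative
terms from every initialisation in a given ellipsoid. Robust Uniform Ultimate
Positivity asks the same beyond some common index. Vahanwala (2023) proved that
both problems are decidable up to order four and that, for simple recurrences,
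the first is decidable up to order five and the second at all orders. We give a
simpler proof of this theorem, for arbitrary real algebraic input. Both problems
ask whether one orbit stays in a circular cone, and the delicate cases follow by
comparing the cone with a tangent plane. The argument needs neither the order-five
nor the order-nine Positivity theorem of Ouaknine and Worrell, on which the
original proof relies. We also give short proofs of the accompanying results on
non-uniform robustness at order four and on hardness at order five.
\end{abstract}

\section{Introduction}

A Linear Recurrence Sequence (LRS) of order $\kappa$ is determined by a recurrence
$\mathbf a=(a_0,\dots,a_{\kappa-1})$, where $a_0\ne0$, and an initialisation
$\mathbf c=(u_0,\dots,u_{\kappa-1})$, through the rule
\[
u_{n+\kappa}=a_{\kappa-1}u_{n+\kappa-1}+\dots+a_0u_n .
\]
It is \emph{simple} if its characteristic polynomial
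$X^\kappa-a_{\kappa-1}X^{\kappa-1}-\dots-a_0$ is squarefree. A real sequence is
called \emph{Positive} if it has no negative term, and \emph{Ultimately Positive}
if it has finitely many. Ouaknine and Worrell decided both properties up to order
five \cite{OWlow}. For simple LRS they decided Positivity up to order nine
\cite{OWnine} and Ultimate Positivity at all orders \cite{OWult}.

When the initialisation is known only approximately, one wants these properties to
hold on a whole neighbourhood of $\mathbf c$. Vahanwala \cite{V23} studied the
case where the neighbourhood is an ellipsoid supplied with the input. The main
decidability theorem of that paper, Theorem~\ref{thm:main} below, is our subject.

\paragraph*{Related Work}
Akshay, Bazille, Genest and Vahanwala \cite{ABGV} introduced this form of
robustness and decided whether \emph{some} neighbourhood is safe. Karimov
\cite{K25} extended this to semialgebraic targets, and can also handle a given
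radius unless it equals one critical value. The difficulty in
Theorem~\ref{thm:main} lies at that critical value.

The proof in \cite{V23}, the only one of the full theorem known to us, squares the
robustness condition to obtain a second LRS. It applies the three theorems of
Ouaknine and Worrell, extended to algebraic input, together with a criterion
extracted from the proof in \cite{OWnine}. For repeated roots it expands the square
into ten terms and analyses their coefficients.

Two recent preprints \cite{HJ26,Sk26} announce the decidability of Positivity for
simple integer LRS of every order. With the reduction in \cite{KKNOW}, this would
decide Robust Positivity for all simple LRS, though by far deeper means and without
covering repeated roots. We do not use these preprints.

\paragraph*{Our contribution}
We prove Theorem~\ref{thm:main} without invoking any decidability theorem for LRS.
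The external inputs are Tarski's theorem and four classical facts of Diophantine
approximation. The original proof needs all of these too, either directly or
inside \cite{OWlow,OWnine,OWult}.

We keep the sequence as an orbit of vectors and compare its distance from a cone
with its distance from a tangent plane, using identity~\eqref{eq:tangent}. For
simple LRS of order at most five, the \emph{sign} of the difference disposes of the
one case in which we would otherwise need an effective estimate involving two
frequencies. For repeated roots, the \emph{size} of the difference is of order
$1/n$, and the decision comes down to the sign of one number.
Table~\ref{tab:compare} also lists our simplifications of the two companion
theorems.

\begin{table}[ht]
\centering\small
\begin{tabular}{|p{3.5cm}|p{5.3cm}|p{5.1cm}|}
\hline
\textbf{Result} & \textbf{Argument in \cite{V23}} & \textbf{Argument here}\\
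\hline
Uniform, simple, all orders & Square and apply \cite{OWult} &
The same route, with the argument of \cite{OWult} included\\
\hline
Positivity, simple, order $\le5$ & The order-nine theorem and its proof &
One-frequency bound and \eqref{eq:tangent}\\
\hline
Positivity and Uniform, order $\le4$ & The order-five theorem and a ten-term
expansion & Identity \eqref{eq:tangent}\\
\hline
Non-uniform, order $\le4$ & Ostrowski numeration & Baire's theorem\\
\hline
Hardness, order $5$ & Asymptotic analysis of the instance & An exact identity\\
\hline
\end{tabular}
\caption{Comparison of the proofs. The first three rows make up
Theorem~\ref{thm:main}.}
\label{tab:compare}
\end{table}

Several ideas are inherited. The formula for the minimum over the ellipsoid, the
squaring step and the use of inhomogeneous approximation at order four come from
\cite{V23}. That paper also excludes a borderline subcase by the equality
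condition of Cauchy--Schwarz, of which \eqref{eq:tangent} is a quantitative form.
Testing the dominant terms on their orbit closure is standard
\cite{OWlow,ABGV,K25}, and Lemma~\ref{lem:sign} collects known arguments.

\paragraph*{Structure of the paper}
We set up the closed form in \S\ref{sec:closed}, the problems in
\S\ref{sec:problems} and the number theory in \S\ref{sec:dio}. The main theorem is
proved in \S\ref{sec:uniform}. The companion theorems, on which it does not depend,
are proved in \S\ref{sec:nonuniform} and \S\ref{sec:hard}. We close with some
remarks in \S\ref{sec:end}.

\section{The exponential polynomial closed form}
\label{sec:closed}

We compute exactly with algebraic numbers and, by Tarski's effective quantifier
elimination \cite{Tarski}, with semialgebraic sets defined over them. Norms are
Euclidean. An \emph{orbit} is a sequence $x_n=B^nx_0$ in $\R^\kappa$, where $B$ is
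invertible, $x_0\neq0$, and both are real algebraic.

\begin{lemma}
\label{lem:closed}
Every orbit has a computable closed form
$x_n=\sum_\lambda\sum_{0\le j<m_\lambda}n^j\lambda^n\,b_{\lambda,j}$ in which the
algebraic vectors $b_{\lambda,j}$ are linearly independent over $\C$. If $B$ is
diagonalisable, then each $m_\lambda$ is $1$.
\end{lemma}

\begin{proof}
Let $b_\lambda$ be the non-zero components of $x_0$ in the generalised eigenspaces
of $B$. On the space belonging to $\lambda$ we have $B=\lambda\exp J$, where
$J=\log(B/\lambda)$ is nilpotent and given by a finite series. Put
$b_{\lambda,j}=J^jb_\lambda/j!$, stopping before the first zero. The non-zero
iterates of a vector under a nilpotent map are independent.
\end{proof}

We call these $\lambda$ the \emph{roots} of the orbit and the $m_\lambda$ their
multiplicities. The multiplicities sum to at most $\kappa$, and conjugate roots
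have conjugate coefficients. Likewise, the roots of a scalar exponential polynomial
are the bases that survive after like terms are collected. Roots of largest modulus
are \emph{dominant}. An orbit is \emph{normalised} if
\begin{enumerate}
\item[(N1)] no quotient $\lambda_1\lambda_2/(\lambda_3\lambda_4)$ of its roots,
repetitions allowed, is a root of unity other than $1$;
\item[(N2)] its real roots are positive;
\item[(N3)] its dominant roots have modulus $1$.
\end{enumerate}
Condition (N1) includes the quotients $\lambda_1/\lambda_3$. In particular,
$\lambda/|\lambda|$ is not a root of unity when $\lambda$ is a non-real root.

To normalise an orbit, let $M$ be a common multiple of the orders of the roots of
unity among the quotients in (N1), and split it into the $2M$ orbits
$(x_{2Mn+i})_n$ of $B^{2M}$. Their roots have the form $\lambda^{2M}$, so (N1)
holds. If $\lambda^{2M}$ is real, then $\lambda/\bar\lambda$ is a root of unity, so
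$\lambda^M$ is real, and (N2) holds. Dividing the $n$th term of each new orbit by
$\rho^n$, where $\rho$ is its dominant modulus, gives (N3).

For a normalised orbit, let $k+1$ be the largest multiplicity of a dominant root.
For $n\ge1$ we can write
\begin{equation}
\label{eq:split}
x_n=n^k(d_n+r_n),\qquad
d_n=\sum_{|\lambda|=1,\ m_\lambda=k+1}\lambda^nb_{\lambda,k},\qquad
\norm{r_n}\le C/n,
\end{equation}
with $d_n,r_n$ real and $C$ computable.

\section{Robust Positivity Problems}
\label{sec:problems}

An instance consists of a recurrence $\mathbf a$, an initialisation $\mathbf c$ and
a positive definite matrix $\mathbf S$, all real algebraic. These define the closed
ellipsoid
$E=\{\mathbf c'\in\R^\kappa:(\mathbf c'-\mathbf c)^T\mathbf S(\mathbf c'-\mathbf c)\le1\}$.
Write $u_n(\mathbf c')$ for the LRS with recurrence $\mathbf a$ and initialisation
$\mathbf c'$.

\begin{problem}[Robust Positivity]
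\label{p:pos}
Is $u_n(\mathbf c')\ge0$ for all $\mathbf c'\in E$ and all $n$?
\end{problem}

\begin{problem}[Robust Uniform Ultimate Positivity]
\label{p:uni}
Is there an $N$ with $u_n(\mathbf c')\ge0$ for all $\mathbf c'\in E$ and all
$n\ge N$?
\end{problem}

\begin{problem}[Robust Non-uniform Ultimate Positivity]
\label{p:non}
Is $(u_n(\mathbf c'))_n$ Ultimately Positive for each $\mathbf c'\in E$?
\end{problem}

\subsection{Uniform variants: An orbit and a cone}

Let $A$ be the companion matrix of $\mathbf a$, so that
$u_n(\mathbf c')=\mathbf e_1^TA^n\mathbf c'$. Take a Cholesky factorisation
$\mathbf S=G^TG$ and put
\[
p=G\mathbf c,\qquad x_n=(\mathbf e_1^TA^nG^{-1})^T .
\]
Then $(x_n)$ is an orbit of $(GAG^{-1})^T$, which is diagonalisable if the LRS is
simple. As $\mathbf c'$ ranges over $E$, the point $q=G\mathbf c'$ ranges over the
closed unit ball around $p$, and $u_n(\mathbf c')=\ip{q,x_n}$. Hence
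\[
\min_{\mathbf c'\in E}u_n(\mathbf c')=F(x_n),\qquad\text{where}\quad
F(x)=\ip{p,x}-\norm x .
\]
Problems~\ref{p:pos} and~\ref{p:uni} thus ask whether $x_n$ lies in the cone
$\{F\ge0\}$ always, or eventually. Each of the three problems can be answered one
residue class of $n$ at a time, and is unaffected by positive rescaling of the
$x_n$. \textbf{In the decidability proofs we therefore assume that the orbit is
normalised.}

To \emph{settle} a real sequence is either to establish that it has infinitely many
negative terms, or to compute an index beyond which it has none. Settling $F(x_n)$
solves Problem~\ref{p:uni} and, after finitely many evaluations,
Problem~\ref{p:pos}.

Our main tool is the following \emph{tangent identity}. For a unit vector $e$ and
any $x\notin\R e$,
\begin{equation}
\label{eq:tangent}
F(x)=\ip{p-e,x}-\frac{\dist(x,\R e)^2}{\norm x+\ip{e,x}}\;<\;\ip{p-e,x}.
\end{equation}
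Indeed, $\dist(x,\R e)^2=\norm x^2-\ip{e,x}^2$, so the fraction equals
$\norm x-\ip{e,x}>0$. When $F(e)=0$, the linear form $\ip{p-e,\cdot}$ vanishes at
$e$ and describes the tangent plane to the cone there.

\begin{theorem}[Main Decidability Result \cite{V23}]
\label{thm:main}
The following are decidable:
\begin{enumerate}
\item[(i)] Problem~\ref{p:uni} for simple LRS of any order;
\item[(ii)] Problem~\ref{p:pos} for simple LRS of order at most $5$;
\item[(iii)] Problems~\ref{p:pos} and~\ref{p:uni} for all LRS of order at most $4$.
\end{enumerate}
\end{theorem}

\subsection{The non-uniform variant}

In the new coordinates, Problem~\ref{p:non} asks whether $\ip{q,x_n}$ is Ultimately
Positive whenever $\norm{q-p}\le1$. The points that need attention will be those of
the form $q=p-e$ with $\norm e=1$ and $F(e)=0$.

\begin{theorem}[Second Decidability Result \cite{V23}]
\label{thm:non}
Problem~\ref{p:non} is decidable for all LRS of order at most $4$.
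\end{theorem}

\section{Diophantine Approximation}
\label{sec:dio}

We quote four classical results. Here $[x]$ is the distance from $x$ to the nearest
integer.

\begin{fact}[Kronecker, Masser \cite{Masser}; see {\cite[\S3]{OWult}},
{\cite[\S3.1]{K25}}]
\label{f:kron}
Let $\gamma_1,\dots,\gamma_s$ be algebraic of modulus $1$. The closure of the
sequence $(\gamma_1^n,\dots,\gamma_s^n)$ is a computable semialgebraic set, and
each of its points is the limit of a subsequence.
\end{fact}

\begin{fact}[Chebyshev; see {\cite[Theorem 440]{HW}}]
\label{f:cheb}
If $t$ is irrational and $s$ is real, then $[nt-s]<3/n$ for infinitely many
$n\geq1$.
\end{fact}

\begin{fact}[Evertse \cite{Evertse}, van der Poorten and Schlickewei; see
{\cite[Theorem 6]{FH}}]
\label{f:growth}
Let $h_n=\sum_{j=1}^s\beta_j\gamma_j^n$, where $s\ge1$, the $\beta_j\neq0$ and
$\gamma_j$ are algebraic, $|\gamma_j|=1$, and no $\gamma_i/\gamma_j$ with $i\ne j$
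is a root of unity. If $0<\delta<1$, then $|h_n|>\delta^n$ for all large $n$.
\end{fact}

\begin{fact}[Baker; see \cite{BW} and the appendix of \cite{OWnine}]
\label{f:baker}
Let $\gamma,\zeta$ be algebraic, with $\gamma$ of modulus $1$ and not a root of
unity. One can compute $C$ and $N$ such that $|\gamma^n-\zeta|>n^{-C}$ for all
$n\ge N$.
\end{fact}

Fact~\ref{f:growth} is the cited theorem applied to $D^nh_n$, for an integer
$D\ge2$ making all $D\gamma_j$ algebraic integers. Fact~\ref{f:baker} is often
stated with the proviso $\gamma^n\ne\zeta$. Comparing Weil heights shows that this
holds beyond a computable index.

The next lemma is all we need about scalar sequences. Part (a) is the argument of
\cite{OWult}, part (b) is the usual application of Baker's theorem (compare
\cite{MST,OWlow}), and part (c) is folklore (see \cite{BG}).

\begin{lemma}
\label{lem:sign}
Let $v_n=\sum_j\beta_j\alpha_j^n$ be real and not identically zero, with non-zero
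algebraic $\beta_j,\alpha_j$ and no $\alpha_i/\alpha_j$ $(i\neq j)$ a root of unity.
\begin{enumerate}
\item[(a)] It is decidable whether $v$ is Ultimately Positive.
\item[(b)] We can settle $v$ if, for a given $\gamma$ as in Fact~\ref{f:baker},
each dominant root is a positive multiple of an integer power of $\gamma$.
\item[(c)] If no root is a positive real, then $v_n<0$ infinitely often.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that the dominant roots have modulus $1$, and let $h_n$ be their
contribution. Compute a rational $\delta\in(0,1)$ and an index beyond which
$|v_n-h_n|\le\delta^n$. By Fact~\ref{f:kron} and Tarski's theorem, we can decide
whether some $h_m$ is negative. If so, a subsequence of $h$ tends to $h_m$, and
$v_n<0$ infinitely often. If not, then $v_n>0$ whenever $|h_n|>\delta^n$.

(a) By Fact~\ref{f:growth}, $|h_n|>\delta^n$ for all large $n$.

(b) Here $|h_n|=|P(\gamma^n)|$ for a non-zero polynomial $P$ with algebraic
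coefficients. Applying Fact~\ref{f:baker} to its linear factors gives
$|h_n|>\delta^n$ beyond a computable index.

(c) The Ces\`aro mean of $h_n$ is $0$, while that of $h_n^2$ is the sum of the
dominant $|\beta_j|^2$, which is positive. If $h$ were non-negative, then
$h_n^2\le h_n\sup h$ would contradict this.
\end{proof}

To state the hardness result, let $\mathcal T$ be the set of
$t\in(-\frac12,\frac12]$ for which $e^{2\pi it}$ is algebraic and not a root of
unity. The approximation type and the Lagrange constant of $t$ are
\[
L(t)=\inf_{n\ge1}n[nt],\qquad L_\infty(t)=\liminf_{n\to\infty}n[nt].
\]

\begin{theorem}[Hardness Result \cite{V23}]
\label{thm:hard}
A decision procedure for Problem~\ref{p:pos} (respectively Problem~\ref{p:uni}) at
order $5$ would allow $L(t)$ (respectively $L_\infty(t)$) to be computed to any
given precision, for any given $t\in\mathcal T$.
\end{theorem}

\section{Decidability of Uniform Robustness}
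\label{sec:uniform}

We now prove Theorem~\ref{thm:main}. Let $T$ be the closure of the sequence $(d_n)$
in \eqref{eq:split}. By Fact~\ref{f:kron}, $T$ is a computable compact semialgebraic
set consisting of subsequential limits of $(d_n)$. Its points are combinations of
independent vectors with coefficients of modulus $1$, so $0\notin T$. Compute the
algebraic number
\[
\mu=\min_{y\in T}F(y).
\]
Since $F$ is Lipschitz and positively homogeneous, $F(x_n)/n^k=F(d_n)+O(1/n)$ with
a computable constant. If $\mu\neq0$, this settles $F(x_n)$.

Assume from now on that $\mu=0$. Then
\[
\ip{p,d_n}\ge\norm{d_n}\ge\min_{y\in T}\norm y>0 .
\]
This has two consequences. First, \textbf{$1$ is a root of the orbit}, by
Lemma~\ref{lem:sign}(c) applied to $\ip{p,d_n}$. Second, $\ip{p,x_n}>0$ beyond a
computable index, and from there on $F(x_n)$ has the same sign as
\[
v_n=Q(x_n,x_n),\qquad\text{where}\quad Q(x,y)=\ip{p,x}\ip{p,y}-\ip{x,y}.
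\]
The roots of $v$ are products of two roots of the orbit. If $v$ is identically
zero, we are done. If all roots of the orbit are real, hence positive, then $v$ has
a unique fastest-growing term $\beta n^j\alpha^n$, which settles it. So assume that
$v\not\equiv0$ and that the orbit has a non-real root.

\subsection{Simple LRS}

Suppose that the orbit has no repeated root, so that $x_n=d_n+r_n$. By (N1),
Lemma~\ref{lem:sign} applies to $v$, and part (a) proves Theorem~\ref{thm:main}(i).

Now let there be at most five roots. We settle $F(x_n)$. If all roots are dominant,
then $F(x_n)=F(d_n)\ge0$. Otherwise the dominant roots are $1$ and at most one
conjugate pair. Lemma~\ref{lem:sign}(b) then settles $v$ in each of two situations:
\begin{itemize}
\item $Q(d_n,d_n)$ is not identically zero, and so is the dominant part of $v$;
\item all non-real roots of the orbit have argument $\pm\theta$ for a single
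$\theta$.
\end{itemize}

We claim that if neither holds, then $F(x_n)<0$ infinitely often. As the first
fails, $\ip{p,d_n}=\norm{d_n}$ for all $n$. By Lemma~\ref{lem:closed}, $d_n$ and
$r_n$ are linearly independent, so \eqref{eq:tangent} with $e=d_n/\norm{d_n}$ gives
\[
F(x_n)<\ip{p-e,\,d_n+r_n}=\ip{p-e,\,r_n}=\frac{Q(d_n,r_n)}{\norm{d_n}} .
\]
As the second fails, the roots are $1$ and two conjugate pairs, with five different
arguments. Each root of $Q(d_n,r_n)$ is a product $\lambda\nu$ of a dominant root
$\lambda$ and a non-dominant root $\nu$. It is not a positive real, because the
distinct roots $\bar\lambda$ and $\nu$ have different arguments. By
Lemma~\ref{lem:sign}(c), $Q(d_n,r_n)$ is identically zero or infinitely often
negative. This proves the claim, and Theorem~\ref{thm:main}(ii).

\subsection{Non-simple LRS}
\label{sec:repeated}

It remains to treat an orbit with a repeated root when $\kappa\le4$. Since $1$ and
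a conjugate pair are present, the roots are $1,1,\lambda,\bar\lambda$, with
$\lambda=\rho e^{i\theta}$, $0<\rho\le1$ and $\theta/2\pi$ irrational. Thus
\[
x_n=ny+b+\lambda^nz+\bar\lambda^n\bar z
\]
with $y,b,z,\bar z$ independent, $T=\{y\}$ and $F(y)=0$.

Apply \eqref{eq:tangent} with $e=y/\norm y$. The denominator is $2n\norm y+O(1)$.
The distance from $x_n$ to $\R y$ is at most $\norm b+2\norm z$, and at least the
positive distance from $b$ to the span of $y,z,\bar z$. Hence we can compute
$C_1,C_2>0$ and an index beyond which
\begin{equation}
\label{eq:gap}
w_n-\frac{C_1}{n}\le F(x_n)\le w_n-\frac{C_2}{n},\qquad\text{where}\quad
w_n=\ip{p-e,x_n}.
\end{equation}
Since $\ip{p-e,y}=F(y)=0$, the sequence $w_n$ has no linear term:
\[
w_n=\alpha-\beta\rho^n\cos(n\theta-\varphi),
\]
with $\alpha$ and $\beta\ge0$ real algebraic. Put $\omega=\alpha$ if $\rho<1$, and
$\omega=\alpha-\beta$ if $\rho=1$.

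If $\omega>0$, then $w_n\ge\omega/2$ beyond a computable index. By \eqref{eq:gap},
$F(x_n)>0$ beyond a computable index.

If $\omega\le0$, then $w_n\le C_3/n^2$ for some constant $C_3$ and infinitely many
$n$. This is clear for $\rho<1$. For $\rho=1$ it follows from Fact~\ref{f:cheb},
because
\[
w_n\le\beta\bigl(1-\cos(n\theta-\varphi)\bigr)
\le2\pi^2\beta\Bigl[\frac{n\theta-\varphi}{2\pi}\Bigr]^2 .
\]
By \eqref{eq:gap}, $F(x_n)<0$ infinitely often. In both cases $F(x_n)$ is settled,
which completes the proof of Theorem~\ref{thm:main}. \qed

\section{Non-uniform Robustness: Decidability at order four}
\label{sec:nonuniform}

We prove Theorem~\ref{thm:non}, keeping the notation $T$ and $\mu$. The division
into finitely and infinitely many points of contact follows \cite[\S6]{V23}. The
change is in the last step, where a standard category argument replaces the
construction by Ostrowski numeration.

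For $y\in T$, the point $q_y=p-y/\norm y$ is the unique minimiser of $\ip{q,y}$ on
the ball $\norm{q-p}\le1$, and the minimum is $F(y)$. If $F(y)<0$ for some
$y\in T$, then $\ip{q_y,x_n}<0$ infinitely often, and the answer is NO. So let
$\mu\ge0$, and put $Z=\{y\in T:F(y)=0\}$. Any $q$ in the ball other than the $q_y$
with $y\in Z$ has $\min_{y\in T}\ip{q,y}>0$, and gives an Ultimately Positive
sequence by \eqref{eq:split}. It suffices to test the $q_y$ with $y\in Z$. We may
assume $Z\neq\emptyset$, so that $\mu=0$ and $1$ is a root, as in
\S\ref{sec:uniform}. We can decide whether the semialgebraic set $Z$ is finite.

If $Z$ is finite, its points are algebraic and computable. When all roots are real,
each sequence $\ip{q_y,x_n}$ is zero or is settled by its leading term. Otherwise it
is zero or falls under Lemma~\ref{lem:sign}(a): the only orbits with a repeated
root are those of \S\ref{sec:repeated}, where $\ip{q_y,x_n}=w_n$ has no linear term.

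If $Z$ is infinite, then $d_n$ involves a non-real root $e^{i\theta}$. As
$\kappa\le4$, we have $k=0$ and
\[
x_n=y(n\theta)+\sigma^nb,\qquad y(\tau)=y_0+e^{i\tau}z+e^{-i\tau}\bar z,\qquad
0<\sigma<1,
\]
where $b=0$ if there is no fourth root, and $T=y(\R)$. The trigonometric polynomial
$Q(y(\tau),y(\tau))$ has infinitely many zeros in one period, so it vanishes
identically. Since $\ip{p,\cdot}>0$ on $T$, it follows that $Z=T$.

Decide whether $\ip{q_y,b}\ge0$ for all $y\in T$. If so, the answer is YES, because
also $\ip{q_y,d_n}\ge F(d_n)=0$. If not, then $\ip{q_{y(\tau)},b}<0$ for all $\tau$
in some open interval $I$. For each $N$, the set
\[
\bigcup_{n\ge N}\{\tau\in\R:|e^{in\theta}-e^{i\tau}|<\sigma^{2n}\}
\]
is open and dense. By Baire's theorem, some $\tau\in I$ lies in all these sets. Put
$q=q_{y(\tau)}$, so that $\ip{q,y(\tau)}=0$. Along an infinite sequence of indices,
$\ip{q,x_n}=O(\sigma^{2n})+\sigma^n\ip{q,b}<0$, and the answer is NO. \qed

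\section{Uniform Robustness: Hardness at order five}
\label{sec:hard}

We prove Theorem~\ref{thm:hard}. The recurrence and the shift of the starting index
are those of \cite[\S7]{V23}, which builds on \cite[\S5]{OWlow}. We choose a
different ellipsoid, for which the robustness condition simplifies exactly.

Let $\theta=2\pi t$ and $\ell_n=n\,|e^{in\theta}-1|$. Given a rational $r>0$, put
$Y_n=3-2\cos n\theta=1+|e^{in\theta}-1|^2$ and
\[
x_n=(n^2+Y_n,\ n^2-Y_n,\ 2n,\ 2r\cos n\theta,\ 2r\sin n\theta)^T,\qquad
p=(\sqrt2,0,0,0,0)^T .
\]
Then $\ip{p,x_n}>0$ and
\[
\ip{p,x_n}^2-\norm{x_n}^2=4n^2Y_n-4n^2-4r^2=4(\ell_n^2-r^2).
\]
So $F(x_n)\ge0$ if and only if $\ell_n\ge r$.

The coordinates of $x_n$ have the same span as $n^2,n,1,\cos n\theta,\sin n\theta$.
They therefore form a basis of solutions of the recurrence $\mathbf a$ with
characteristic polynomial $(X-1)^3(X^2-2X\cos\theta+1)$. Given $N\ge1$, the matrix
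$V$ with rows $x_N^T,\dots,x_{N+4}^T$ is thus invertible, and
$u_n(Vq)=\ip{q,x_{N+n}}$. Take $\mathbf c=Vp$ and $\mathbf S=(VV^T)^{-1}$, so that
$E$ is the image under $V$ of the unit ball around $p$. On this instance,
Problem~\ref{p:pos} asks whether $\ell_n\ge r$ for all $n\ge N$, and
Problem~\ref{p:uni} asks whether $\ell_n\ge r$ for all large $n$.

Let $R_N=\inf_{n\ge N}\ell_n$ and $R_\infty=\liminf_n\ell_n$. A chord of length
$x$ in the unit circle cuts off a minor arc of length between $x$ and $x+x^3$, so
\[
\ell_n\le2\pi\,n[nt]\le\ell_n+\ell_n^3/n^2 .
\]
By Fact~\ref{f:cheb}, $R_N\le R_\infty\le6\pi<19$. Bisection on $r$ therefore
approximates $R_N$ using Problem~\ref{p:pos}, and $R_\infty$ using
Problem~\ref{p:uni}. The same inequalities give
\[
2\pi L_\infty(t)=R_\infty,\qquad
R_N\le2\pi\inf_{n\ge N}n[nt]\le R_N+19^3/N^2 .
\]
To approximate $L(t)$, take $N$ large and evaluate the terms with $n<N$
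numerically. \qed

\section{Extensions and Perspective}
\label{sec:end}

Inequality \eqref{eq:gap} explains why the frontier lies between orders four and
five. At order four the curvature of the cone contributes a term of size $1/n$.
This outweighs the $1/n^2$ supplied by Fact~\ref{f:cheb}, so the constant in that
fact does not matter. At order five, the instance of \S\ref{sec:hard} compares
$|e^{in\theta}-1|^2$ directly with $r^2/n^2$, and the best constant determines the
answer.

Fact~\ref{f:growth} is the only ineffective ingredient, and it is not used for
parts (ii) and (iii) of Theorem~\ref{thm:main}. An effective version is stated in
\cite[Theorem 1.2]{HJ26}, on the basis of a recent preprint on Vojta's conjecture.
Granting it, the proof of Lemma~\ref{lem:sign}(a) settles $v$, and our proof of
part (i) decides Problem~\ref{p:pos} for simple LRS of every order.

\end{document}
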